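\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\title{Boundary representations of hyperbolic groups via recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\one}{\boldsymbol{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bG}{{\partial\Gamma}}

\begin{document}

\begin{abstract}
  Let $\Gamma$ be a non-elementary hyperbolic group. Each
  left-invariant hyperbolic metric on $\Gamma$ in the quasi-isometry
  class of the word metrics determines a Patterson-Sullivan measure
  $\mu$, and with it a unitary representation of $\Gamma$ on
  $L^2(\bG,\mu)$. Garncarek proved that these representations are
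  irreducible, and that they determine the metric up to rough
  similarity. We give short proofs of both theorems, in the same
  generality, using Lebesgue differentiation and an elementary
  recurrence lemma. No averaging operators, orbit counting or
  ergodicity are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A group acting on a measure space and preserving its null sets acts
unitarily on the square-integrable functions. This quasi-regular
representation $\pi$ is irreducible exactly when for any two nonzero
functions $\phi,\psi$ some group element $g$ satisfies
$\langle\pi(g)\phi,\psi\rangle\ne0$. For nonnegative functions such an
element is supplied by ergodicity; in general one has to rule out
cancellation in the integral. Actions on boundaries are a rich source
of irreducible examples. They include those of
\begin{itemize}
\item free groups \cite{FP} and lattices in semisimple Lie groups
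  \cite{CS},
\item fundamental groups of closed negatively curved manifolds
  \cite{BM},
\item more general groups of isometries of negatively curved spaces
  \cite{Boyer-cat,BoyerMayeda},
\item non-elementary hyperbolic groups, both discrete \cite{Gar} and
  unimodular locally compact \cite{Glasner}.
\end{itemize}

This paper concerns the two main results of Garncarek \cite{Gar}: the
\emph{boundary representations} of a hyperbolic group, associated with
its Patterson-Sullivan measures, are irreducible, and two of them are
equivalent precisely when the underlying metrics are roughly
similar. We reprove them as Theorems~\ref{thm:irreducibility}
and~\ref{thm:classification}.

The established method is that of Bader and Muchnik \cite{BM}. One
averages the operators $\pi(g)/\Xi(g)$, where
$\Xi(g)=\langle\pi(g)\one,\one\rangle$, over large subsets of the
group, bounds the averages uniformly, and identifies their weak limits
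by some form of equidistribution. In \cite{Gar} this takes a count of
group elements in cones, a cancellation lemma, and a covering of
$\bG^2$ by double shadows. The same scheme is followed in
\cite{Glasner}, and for harmonic measures, with averages along a random
walk, in \cite{Boucher}. The classification in \cite{Gar,Glasner}
depends in addition on double ergodicity, which is proved by
constructing a measurable geodesic flow.

We look instead for one element $g$, adapted to the given functions. If
$\xi$ and $\eta$ are Lebesgue points of $\phi$ and $\psi$, lying in the
shadows of $g^{-1}$ and $g$ respectively, and $g$ is long enough, then
\[
  \langle\pi(g)\phi,\psi\rangle/\Xi(g)
  \quad\text{is close to}\quad \phi(\xi)\overline{\psi(\eta)}.
\]
Recurrence of the action on $\bG^2$ lets us find such $g,\xi,\eta$ with
$\xi$ and $\eta$ in prescribed sets of positive measure, and
irreducibility follows at once. The same approximation shows that a
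unitary intertwiner between two boundary representations sends $\one$
to a bounded function, which settles the classification. The price of
this shortcut is that we obtain neither the convergence of operator
averages nor double ergodicity, both of independent interest.

The ingredients have precedents. For Lipschitz functions the
approximation above is \cite[Lemma 5.3]{Gar}, which builds on
\cite{BM}. For $\phi=\one$ it is a form of Sj\"ogren's Fatou theorem
for the square root of the Poisson kernel \cite{Sjogren}. Boyer
\cite{Boyer-fatou} extended that theorem to hyperbolic spaces, and used
it to relate the size of matrix coefficients to boundedness of
functions. Our recurrence lemma is a version of the easy conservativity
argument in Hopf-Tsuji-Sullivan theory, and Lebesgue differentiation is
combined with recurrence in the proof of double ergodicity due to Bader
and Furman; see \cite[Appendix A]{Gar} and \cite{BF}. Our contribution
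is to apply this combination directly to matrix coefficients.

\subsection{Organization of the paper}

Sections~\ref{sec:preliminaries} and~\ref{sec:setting} contain
definitions and the standard facts we quote; no result of \cite{Gar} is
assumed. Recurrence is treated in Section~\ref{sec:shadows} and matrix
coefficients in Section~\ref{sec:coefficients}. Irreducibility is
deduced in Section~\ref{sec:representations}, and the classification in
Section~\ref{sec:classification}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Estimates}

As in \cite{Gar}, the symbols $\prec$ and $\asymp$ denote inequality
and equality up to a positive multiplicative constant, while $\lesssim$
and $\approx$ denote the same up to an additive one. The constants may
depend on the group and on the metrics under consideration. Any further
dependence is shown by a subscript.

\subsection{Hyperbolic groups and their boundaries}

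Throughout, $\Gamma$ is a non-elementary hyperbolic group, and
$\mathcal{D}(\Gamma)$ is the set of left-invariant hyperbolic metrics
on $\Gamma$ which are quasi-isometric, via the identity, to a word
metric. Balls in such metrics are finite. We call
$d,d'\in\mathcal{D}(\Gamma)$ \emph{roughly similar} if $d\approx Ad'$
for some $A>0$.

Fix $d\in\mathcal{D}(\Gamma)$, and put $\abs{g}=d(1,g)$ and
$(g,h)=\frac12(\abs{g}+\abs{h}-d(g,h))$. This Gromov product extends to
$\Gamma\cup\bG$, where it can be computed up to a bounded error along
any approximating sequences \cite[III.H.3.17]{BH}. For $g\in\Gamma$,
$\zeta\in\bG$ and $x,y,z\in\Gamma\cup\bG$ we have
$0\le(g,\zeta)\le\abs{g}$ and
\begin{gather}
  (x,z)\gtrsim\min\{(x,y),(y,z)\}, \label{eq:hyp}\\
  (g,g\zeta)\approx\abs{g}-(g^{-1},\zeta). \label{eq:flip}
\end{gather}
The second estimate is the limit of the identity
$(g,gh)=\abs{g}-(g^{-1},h)$.

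The compact $\Gamma$-space $\bG$ is the same for all $d$, and each
$\eta\in\bG$ is the limit of a ray $\gamma\colon[0,\infty)\to\Gamma$
with $\gamma(0)=1$ and $d(\gamma(s),\gamma(t))\approx\abs{s-t}$; see
\cite[Theorem A.1 and Lemma A.2]{BHM} and \cite[Propositions 5.2 and
5.5]{BS}. Along this ray
\begin{equation}
  \label{eq:ray}
  (\gamma(t),\eta)\approx t\approx\abs{\gamma(t)}.
\end{equation}

\section{The geometric setting}
\label{sec:setting}

\subsection{Patterson-Sullivan measures}

For small $\epsilon>0$ the boundary carries a \emph{visual metric}
$\rho(\xi,\eta)\asymp e^{-\epsilon(\xi,\eta)}$, which we take to have
diameter $1$. The following is due to Coornaert \cite{Coornaert} in the
geodesic case.

\begin{theorem}[{\cite[Theorem 2.3]{BHM}}]
  The space $(\bG,\rho)$ has finite positive Hausdorff dimension
  $D$. Its $D$-dimensional Hausdorff measure $\mu$ gives mass
  $\asymp r^D$ to each ball of radius $r\le1$, is quasi-invariant under
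  $\Gamma$, and satisfies
  $\frac{dg_*\mu}{d\mu}(\zeta)\asymp
  e^{\epsilon D(2(g,\zeta)-\abs{g})}$
  for all $g$ and almost all $\zeta$.
\end{theorem}

We scale $\mu$ to be a probability measure and call it the
\emph{Patterson-Sullivan measure} of $d$. Multiplying $d$ by a constant
changes only the parameter $\epsilon$, and not $\rho$ or $\mu$, so we
assume that $\epsilon D=1$. After a bounded change of the Gromov
product on $\bG^2$, which is harmless for \eqref{eq:hyp}, we also have
$\rho(\xi,\eta)=e^{-(\xi,\eta)/D}$ exactly. For integers $k\ge0$ the
sets $B_k(\eta)=\{\zeta\in\bG:(\eta,\zeta)\ge k\}$ are then closed
balls, $B_0(\eta)=\bG$, and
\begin{equation}
  \label{eq:ps}
  \mu(B_k(\eta))\asymp e^{-k},\qquad
  P_g(\zeta):=\frac{dg_*\mu}{d\mu}(\zeta)\asymp e^{2(g,\zeta)-\abs{g}}.
\end{equation}

The measure $\mu$ has full support and no atoms. In particular, any two
sets of positive measure have subsets of positive measure which are
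\emph{separated}, i.e.\ at positive distance from each other: intersect
them with small balls around two distinct points in the supports of the
two restrictions of $\mu$.

Let $\mu_{\eta,k}$ be the restriction of $\mu$ to $B_k(\eta)$,
normalized to have mass $1$. Since $\mu$ is doubling, the Lebesgue
differentiation theorem \cite[Theorem 1.8]{Heinonen} holds for it. Given
$\psi\in L^2(\bG,\mu)$, we apply this theorem to the functions
$\abs{\psi-q}^2$ with $q\in\mathbb{Q}+i\mathbb{Q}$, and get
\begin{equation}
  \label{eq:lebesgue}
  \lim_{k\to\infty}\int\abs{\psi-\psi(\eta)}^2\,d\mu_{\eta,k}=0
  \quad\text{for almost every $\eta$.}
\end{equation}
We always work with Borel sets and Borel representatives of functions.

\subsection{Boundary representations}

The \emph{boundary representation} of $d$ is the unitary representation
$\pi$ of $\Gamma$ on $L^2(\bG,\mu)$ defined by
\[
  \pi(g)\phi=P_g^{1/2}\cdot(\phi\circ g^{-1}).
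\]
Up to equivalence it depends only on the class of $\mu$, because
multiplication by $(d\mu/d\mu')^{1/2}$ is a unitary intertwiner
whenever $\mu'$ is equivalent to $\mu$. Its \emph{Harish-Chandra
  function} is
\[
  \Xi(g)=\langle\pi(g)\one,\one\rangle=\int P_g^{1/2}\,d\mu=\Xi(g^{-1}).
\]

\section{Shadows and recurrence}
\label{sec:shadows}

\subsection{Shadows}

The \emph{shadow} of $g\in\Gamma$ with parameter $\sigma\ge0$ is
\[
  \Sigma(g,\sigma)=\{\eta\in\bG:(g,\eta)\ge\abs{g}-\sigma\}.
\]
If $\eta\in\Sigma(g,\sigma)$, then for all $\zeta\in\bG$
\begin{equation}
  \label{eq:shadow}
  (g,\zeta)\approx_\sigma\min\{\abs{g},(\eta,\zeta)\}.
\end{equation}
Indeed, \eqref{eq:hyp} gives both
$(g,\zeta)\gtrsim\min\{\abs{g}-\sigma,(\eta,\zeta)\}$ and
$(\eta,\zeta)\gtrsim(g,\zeta)-\sigma$, and we know that
$(g,\zeta)\le\abs{g}$. The next lemma is standard; compare \cite[Lemma
4.1]{Gar}.

\begin{lemma}
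  \label{lem:nonempty}
  There are $\sigma_0\ge0$ and nonempty open sets
  $U_1,U_2\subseteq\bG$ such that for each $g$ the shadow
  $\Sigma(g,\sigma_0)$ contains $gU_1$ or $gU_2$.
\end{lemma}

\begin{proof}
  Fix any two separated nonempty open sets. By \eqref{eq:hyp} there is
  a constant $c$ with $\min\{(g^{-1},\zeta_1),(g^{-1},\zeta_2)\}\le c$
  for all $g$ and all $\zeta_i\in U_i$. So for each $g$ we have
  $(g^{-1},\cdot)\le c$ on the whole of $U_1$ or of $U_2$, and
  \eqref{eq:flip} applies.
\end{proof}

\subsection{Recurrence}

The following lemma is our substitute for equidistribution.

\begin{lemma}
  \label{lem:recurrence}
  For every $r>0$ there is $\sigma\ge0$ with the following property. If
  $E,F\subseteq\bG$ have positive measure and $\rho(E,F)\ge r$, then
  for infinitely many $g\in\Gamma$
  \[
    E\cap\Sigma(g^{-1},\sigma)\ne\emptyset
    \quad\text{and}\quad
    F\cap\Sigma(g,\sigma)\ne\emptyset.
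  \]
\end{lemma}

\begin{proof}
  Put $W=E\times F$ and $R=\{g\in\Gamma:gW\cap W\ne\emptyset\}$. If
  $g^{-1}W$ meets $h^{-1}W$ then $gh^{-1}\in R$, so no point lies in
  more than $\#R$ of the sets $g^{-1}W$. Hence
  \[
    \#R\ge\sum_{g\in\Gamma}\mu^2(g^{-1}W)
    =\int_W\sum_{g\in\Gamma}P_g(\xi)P_g(\eta)\,d\mu^2(\xi,\eta).
  \]
  By \eqref{eq:ps} we have
  $P_g(\xi)P_g(\eta)\succ e^{2(g,\eta)-2\abs{g}}$, and by
  \eqref{eq:ray} this is bounded away from $0$ as $g$ runs along a ray
  to $\eta$. Thus the series diverges almost everywhere, and $R$ is
  infinite.

  Let $g\in R$, and choose $\xi\in E$ and $\eta\in F$ with $g\xi\in E$
  and $g\eta\in F$. Write $a=(g^{-1},\xi)$ and $b=(g^{-1},\eta)$. From
  \eqref{eq:hyp} and \eqref{eq:flip} we get
  \[
    \min\{a,b\}\lesssim(\xi,\eta)\lesssim_r0,\qquad
    \min\{\abs{g}-a,\abs{g}-b\}\lesssim(g\xi,g\eta)\lesssim_r0.
  \]
  If $a\ge b$, this says that $(g,g\eta)\approx\abs{g}-b\gtrsim_r\abs{g}$
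  and $(g^{-1},\xi)\gtrsim_r\abs{g}$. So $g\eta\in\Sigma(g,\sigma)$ and
  $\xi\in\Sigma(g^{-1},\sigma)$ for some $\sigma$ depending only on
  $r$, and $g$ is as required. If $a<b$, then in the same way
  $g\xi\in\Sigma(g,\sigma)$ and $\eta\in\Sigma(g^{-1},\sigma)$, and
  $g^{-1}$ is as required.
\end{proof}

\section{Matrix coefficients}
\label{sec:coefficients}

\subsection{The square root of $P_g$}

Consider the probability measures $\nu_g=P_g^{1/2}\mu/\Xi(g)$. By the
definition of $\pi$,
\begin{equation}
  \label{eq:coefficient}
  \frac{\langle\pi(g)\phi,\psi\rangle}{\Xi(g)}
  =\int(\phi\circ g^{-1})\,\overline{\psi}\,d\nu_g.
\end{equation}
The identity
$\langle\pi(g)f,\one\rangle=\langle f,\pi(g^{-1})\one\rangle$ then
gives
\begin{equation}
  \label{eq:symmetry}
  \int f\circ g^{-1}\,d\nu_g=\int f\,d\nu_{g^{-1}}
\end{equation}
for bounded $f$, and so for all $f\ge0$. It turns out that $\nu_g$ is
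comparable to a Ces\`aro mean of the measures in
\eqref{eq:lebesgue}. The well-known estimate of $\Xi$ comes as a
by-product.

\begin{lemma}
  \label{lem:cesaro}
  We have $\Xi(g)\asymp(1+\abs{g})e^{-\abs{g}/2}$. Moreover, if
  $\eta\in\Sigma(g,\sigma)$ and $n=\lfloor\abs{g}\rfloor$, then
  \[
    \nu_g\asymp_\sigma\frac{1}{n+1}\sum_{k=0}^n\mu_{\eta,k}.
  \]
\end{lemma}

\begin{proof}
  Using \eqref{eq:ps} and \eqref{eq:shadow}, and summing a geometric
  progression, we find that almost everywhere
  \[
    e^{\abs{g}/2}P_g^{1/2}(\zeta)\asymp e^{(g,\zeta)}
    \asymp_\sigma e^{\min\{n,(\eta,\zeta)\}}
    \asymp\sum_{k=0}^ne^k\chi_{B_k(\eta)}(\zeta).
  \]
  As $e^k\asymp1/\mu(B_k(\eta))$, this means that
  $e^{\abs{g}/2}P_g^{1/2}\mu\asymp_\sigma\sum_{k=0}^n\mu_{\eta,k}$. By
  Lemma~\ref{lem:nonempty} this applies to every $g$ with
  $\sigma=\sigma_0$, and comparing total masses gives the first
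  claim. Dividing by total masses gives the second.
\end{proof}

\subsection{Approximation by values of functions}

Both main theorems follow from the next statement.

\begin{proposition}
  \label{prop:main}
  Let $\phi,\psi\in L^2(\bG,\mu)$, and let $E,F\subseteq\bG$ be sets of
  positive measure with $\rho(E,F)\ge r>0$. Let $\sigma=\sigma(r)$ be
  as in Lemma~\ref{lem:recurrence}. Then for every $\delta>0$ there are
  $g\in\Gamma$, $\xi\in E$ and $\eta\in F\cap\Sigma(g,\sigma)$ such
  that
  \[
    \left\lvert\frac{\langle\pi(g)\phi,\psi\rangle}{\Xi(g)}
      -\phi(\xi)\overline{\psi(\eta)}\right\rvert<\delta.
  \]
\end{proposition}

\begin{proof}
  By Egorov's theorem we may shrink $F$, keeping its measure positive,
  so that $\psi$ is bounded on $F$ and the convergence in
  \eqref{eq:lebesgue} is uniform in $\eta\in F$. For each fixed $k$ the
  integrals in \eqref{eq:lebesgue} are then bounded on $F$, so their
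  Ces\`aro means also tend to $0$ uniformly on $F$. Shrink $E$ in the
  same way, using $\phi$.

  Lemma~\ref{lem:recurrence} provides $g_j\in\Gamma$ with
  $\abs{g_j}\to\infty$, together with points
  $\xi_j\in E\cap\Sigma(g_j^{-1},\sigma)$ and
  $\eta_j\in F\cap\Sigma(g_j,\sigma)$. By Lemma~\ref{lem:cesaro} and
  \eqref{eq:symmetry},
  \begin{gather*}
    \int\abs{\psi-\psi(\eta_j)}^2\,d\nu_{g_j}\longrightarrow0,\\
    \int\abs{\phi\circ g_j^{-1}-\phi(\xi_j)}^2\,d\nu_{g_j}
    =\int\abs{\phi-\phi(\xi_j)}^2\,d\nu_{g_j^{-1}}\longrightarrow0.
  \end{gather*}
  The numbers $\phi(\xi_j)$ and $\psi(\eta_j)$ are bounded. Hence, by
  the Cauchy-Schwarz inequality, the inner product of
  $\phi\circ g_j^{-1}$ and $\psi$ in $L^2(\nu_{g_j})$ differs from
  $\phi(\xi_j)\overline{\psi(\eta_j)}$ by a quantity tending to $0$. In
  view of \eqref{eq:coefficient}, any large $j$ will do.
\end{proof}

\section{Irreducibility}
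\label{sec:representations}

\begin{theorem}
  \label{thm:irreducibility}
  The boundary representation of every metric in $\mathcal{D}(\Gamma)$
  is irreducible.
\end{theorem}

\begin{proof}
  Let $\phi,\psi\in L^2(\bG,\mu)$ be nonzero. Choose $c>0$ and
  separated sets $E,F$ of positive measure such that $\abs{\phi}\ge c$
  on $E$ and $\abs{\psi}\ge c$ on $F$. Proposition~\ref{prop:main} with
  $\delta=c^2$ yields $g$ with
  $\langle\pi(g)\phi,\psi\rangle\ne0$. So a closed invariant subspace
  and its orthogonal complement cannot both be nonzero.
\end{proof}

\section{Classification}
\label{sec:classification}

Take a second metric $d'\in\mathcal{D}(\Gamma)$, normalized as in
Section~\ref{sec:setting}, and mark the objects built from it with
primes. Balls and shadows will always refer to $d$.

\subsection{Comparison of lengths}

Put $t(g)=\abs{g}'-\abs{g}$. Since
$1+\abs{g}'\le(1+\abs{g})(1+\abs{t(g)})$, Lemma~\ref{lem:cesaro}
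implies
\begin{equation}
  \label{eq:ratio}
  \Xi'(g)/\Xi(g)\prec(1+\abs{t(g)})\,e^{-t(g)/2}.
\end{equation}
We bound $t$ from below by means of the maximal function
\[
  m(\eta)=\sup_{k\ge0}e^k\mu'(B_k(\eta)).
\]

\begin{lemma}
  \label{lem:maximal}
  The function $m$ is finite $\mu$-almost everywhere, and
  $e^{-t(g)}\prec_\sigma m(\eta)$ whenever $\eta\in\Sigma(g,\sigma)$.
\end{lemma}

\begin{proof}
  The first claim is the usual weak type estimate. Each point with
  $m>K$ is the center of a ball $B$ with $\mu(B)\prec\mu'(B)/K$. By the
  basic covering theorem \cite[Theorem 1.2]{Heinonen}, there is a
  disjoint family of such balls whose fivefold enlargements cover
  $\{m>K\}$. Since $\mu$ is doubling, $\mu\{m>K\}\prec1/K$.

  For the second claim, take $U_i$ from Lemma~\ref{lem:nonempty} with
  $gU_i\subseteq\Sigma(g,\sigma_0)$. By \eqref{eq:hyp} we have
  $gU_i\subseteq B_k(\eta)$ for some integer $k\ge0$ with
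  $k\approx_\sigma\abs{g}$. As $P'_{g^{-1}}\succ e^{-\abs{g}'}$ and
  $\mu'(U_1),\mu'(U_2)>0$, we obtain
  \[
    e^{-\abs{g}'}\prec\int_{U_i}P'_{g^{-1}}\,d\mu'=\mu'(gU_i)
    \le e^{-k}m(\eta)\prec_\sigma e^{-\abs{g}}m(\eta).\qedhere
  \]
\end{proof}

\subsection{Equivalence of representations}

The point of the classification is contained in the following lemma.

\begin{lemma}
  \label{lem:bounded}
  If $v\in L^2(\bG,\mu)$ satisfies $\langle\pi(g)v,v\rangle=\Xi'(g)$
  for all $g\in\Gamma$, then $v$ is essentially bounded.
\end{lemma}

\begin{proof}
  We have $\norm{v}_2=1$, so by Lemma~\ref{lem:maximal} the set
  $\{\abs{v}\ge1/K,\ m\le K\}$ has positive $\mu$-measure for some
  $K$. Fix two subsets $F_1,F_2$ of it, of positive measure, with
  $\rho(F_1,F_2)\ge2r>0$. Every point of $\bG$ is at distance at least
  $r$ from one of them.

  Suppose that $\mu\{\abs{v}\ge N\}>0$. Then $\{\abs{v}\ge N\}$ has a
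  subset $E$ of positive measure with $\rho(E,F_i)\ge r$ for some
  $i$. Apply Proposition~\ref{prop:main} to $E$ and $F_i$, with
  $\phi=\psi=v$ and $\delta=1$. We get $g$ such that
  $\Sigma(g,\sigma(r))$ meets $F_i$ and
  \[
    \Xi'(g)/\Xi(g)\ge N/K-1.
  \]
  On the other hand, $t(g)\gtrsim_{r,K}0$ by Lemma~\ref{lem:maximal},
  so $\Xi'(g)/\Xi(g)\prec_{r,K}1$ by \eqref{eq:ratio}. This bounds $N$
  in terms of $r$ and $K$, which were chosen before $N$.
\end{proof}

\begin{theorem}
  \label{thm:classification}
  For $d,d'\in\mathcal{D}(\Gamma)$, any one of the following statements
  implies the other two:
  \begin{enumerate}
  \item the metrics $d$ and $d'$ are roughly similar;
  \item their Patterson-Sullivan measures $\mu$ and $\mu'$ are
    equivalent;
  \item their boundary representations $\pi$ and $\pi'$ are unitarily
    equivalent.
  \end{enumerate}
\end{theorem}

\begin{proof}
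  None of the statements is affected by rescaling the metrics, so we
  keep our normalization. If (1) holds, then $\rho'\asymp\rho^a$ for
  some $a>0$, so the Hausdorff measures $\mu$ and $\mu'$ are
  comparable, and (2) holds. That (2) implies (3) was noted in
  Section~\ref{sec:setting}.

  Assume (3), and let $v\in L^2(\bG,\mu)$ be the image of
  $\one\in L^2(\bG,\mu')$ under a unitary intertwiner. Then
  $\langle\pi(g)v,v\rangle=\Xi'(g)$, so $v$ is bounded by
  Lemma~\ref{lem:bounded}, and \eqref{eq:coefficient} gives
  $\Xi'\le\norm{v}_\infty^2\,\Xi$. Exchanging the two metrics we get
  $\Xi\prec\Xi'$ as well. Now \eqref{eq:ratio} shows that
  $(1+\abs{t(g)})e^{-t(g)/2}\succ1$, so $t$ is bounded above. By
  symmetry so is $-t$. Thus $\abs{g}\approx\abs{g}'$, and $d\approx d'$
  by left-invariance.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF}
U.~Bader and A.~Furman.
\newblock Some ergodic properties of metrics on hyperbolic groups.
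\newblock arXiv:1707.02020, 2017.

\bibitem{BM}
U.~Bader and R.~Muchnik.
\newblock Boundary unitary representations---irreducibility and rigidity.
\newblock {\em J. Mod. Dyn.}, 5(1):49--69, 2011.

\bibitem{BHM}
S.~Blach\`ere, P.~Ha\"{\i}ssinsky, and P.~Mathieu.
\newblock Harmonic measures versus quasiconformal measures for
  hyperbolic groups.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 44(4):683--721, 2011.

\bibitem{BS}
M.~Bonk and O.~Schramm.
\newblock Embeddings of Gromov hyperbolic spaces.
\newblock {\em Geom. Funct. Anal.}, 10(2):266--306, 2000.

\bibitem{Boucher}
K.~Boucher.
\newblock Random walks in negative curvature and boundary representations.
\newblock arXiv:2001.03932, 2020.

\bibitem{Boyer-fatou}
A.~Boyer.
\newblock A theorem \`a la Fatou for the square root of Poisson kernel
  in $\delta$-hyperbolic spaces and decay of matrix coefficients of
  boundary representations.
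\newblock arXiv:1505.00739, 2015.

\bibitem{Boyer-cat}
A.~Boyer.
\newblock Equidistribution, ergodicity and irreducibility in CAT($-1$)
  spaces.
\newblock {\em Groups Geom. Dyn.}, 11(3):777--818, 2017.

\bibitem{BoyerMayeda}
A.~Boyer and D.~Mayeda.
\newblock Equidistribution, ergodicity and irreducibility associated
  with Gibbs measures.
\newblock {\em Comment. Math. Helv.}, 92:349--387, 2017.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Springer, 1999.

\bibitem{Coornaert}
M.~Coornaert.
\newblock Mesures de Patterson-Sullivan sur le bord d'un espace
  hyperbolique au sens de Gromov.
\newblock {\em Pacific J. Math.}, 159(2):241--270, 1993.

\bibitem{CS}
M.~Cowling and T.~Steger.
\newblock The irreducibility of restrictions of unitary representations
  to lattices.
\newblock {\em J. Reine Angew. Math.}, 420:85--98, 1991.

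\bibitem{FP}
A.~Fig\`a-Talamanca and M.~A. Picardello.
\newblock {\em Harmonic Analysis on Free Groups}.
\newblock Marcel Dekker, 1983.

\bibitem{Gar}
{\L}.~Garncarek.
\newblock Boundary representations of hyperbolic groups.
\newblock arXiv:1404.0903, 2014.

\bibitem{Glasner}
M.~Glasner.
\newblock Boundary representations of locally compact hyperbolic groups.
\newblock arXiv:2309.12921, 2023.

\bibitem{Heinonen}
J.~Heinonen.
\newblock {\em Lectures on Analysis on Metric Spaces}.
\newblock Springer, 2001.

\bibitem{Sjogren}
P.~Sj\"ogren.
\newblock Une remarque sur la convergence des fonctions propres du
  laplacien \`a valeur propre critique.
\newblock In {\em Th\'eorie du potentiel (Orsay, 1983)}, Lecture Notes
  in Math. 1096, pages 544--548. Springer, 1984.

\end{thebibliography}
\end{document}
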